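\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\tob}{\to_\beta}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\spc}{\mathsf{sp}}
\newcommand{\find}{\mathsf{find}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\sh}{\mathit{sh}}
\newcommand{\sbs}{\mathit{sb}}
\newcommand{\at}{\mathsf{a}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\enc}[1]{\overline{#1}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\rb}[2]{[#1]_{#2}}

\title{Reasonable Space for the $\lambda$-Calculus, for Every Strategy}
\author{Claude}
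\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much memory does a $\beta$-reduction sequence use? Accattoli, Dal Lago, and Vanoni gave the first answer that matches Turing machines down to logarithmic space, by means of an abstract machine. Balabonski has since given a machine-independent answer for weak reduction. We propose to count the distinct sub-terms of the current term that do not occur in the initial one, and to charge one pointer for each. We prove that this measure is reasonable, from logarithmic space upwards, for \emph{every} strategy of the full $\lambda$-calculus, including non-computable ones. For leftmost-outermost, head, weak head, and closed call-by-value evaluation, it is also polynomially bounded in the number of $\beta$-steps and the size of the initial term, and a single simulation is reasonable for both time and space. Lastly, we show that an ordinary heap-based call-by-need machine meets the bounds for reasonable space.
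\end{abstract}

\section{Introduction}

Complexity classes are meaningful because they do not depend on the computational model. Slot and van Emde Boas \cite{SvEB88} made this precise: a model is \emph{reasonable} if it simulates Turing machines (TMs), and is simulated by them, with a polynomial overhead in time and a constant factor in space. For the $\lambda$-calculus, time has a satisfactory answer: the number of leftmost-outermost $\beta$-steps is reasonable \cite{ADL16}. This paper is about space.

\paragraph{What Is Known.}
Forster, Kunze, and Roth \cite{FKR20} proved that the size of the largest term is reasonable for weak call-by-value. That measure includes the input, so it cannot express logarithmic space. Accattoli, Dal Lago, and Vanoni \cite{ADLV24} reached logarithmic space. Their main theorem is that closed call-by-name evaluation, measured by the memory of their \emph{Space KAM}, is reasonable. They transfer it to closed call-by-value, and indicate an extension to strong evaluation. Balabonski \cite{Bal26} recently dispensed with the machine: he refines the size of terms by taking their origin into account, and proves the result reasonable for weak reduction, from logarithmic space upwards.

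\paragraph{Space Against Sharing.}
The Space KAM never shares environments. The reason is that a linked representation of a tape with $S$ cells takes about $S\log S$ bits. This choice has two costs. First, the measure can be exponential in the number of $\beta$-steps, and so can the running time of the machine. Second, call-by-need, which relies on a heap, is out of reach \cite[Section~12]{ADLV24}. Reasonable time can be recovered by interleaving two machines as in \cite{FKR20}, but the Space KAM measure remains exponential in time \cite[Section~11]{ADLV24}.

\paragraph{Contribution.}
We go in the opposite direction and share everything. Suppose that every term of a sequence starting from $t_0$ has at most $N$ distinct sub-terms that do not occur in $t_0$. For the least such $N$, we assign to the sequence the \emph{shared space}
\[
(N+1)\cdot\lceil\log(N+|t_0|)\rceil .
\]
This number depends only on the terms of the sequence. We prove the following (Theorems~\ref{thm:main} and~\ref{thm:need}).
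\begin{enumerate}
\item \emph{Every strategy.} Shared space is reasonable for every strategy of the full $\lambda$-calculus. Indeed, one TM computes normal forms within a constant factor of the space of the \emph{best} reduction sequence.
\item \emph{Time and space together.} For leftmost-outermost evaluation and the usual weak strategies, shared space is polynomial in time, and one step-by-step simulation meets both bounds.
\item \emph{Call-by-need.} A garbage-collected lazy machine, with every pointer charged in full, meets the two space bounds.
\end{enumerate}
The logarithmic factor is exact, and the class $\mathsf L$ turns out to consist of the languages decided with a \emph{bounded} number of new sub-terms (Corollary~\ref{cor:classes}).

\paragraph{Key Ingredients.}
There are four obstacles, each handled in its own section.
\begin{enumerate}
\item \emph{Pointers are expensive.} We make every pointer carry as many bits as it costs, by using pointers as the digits of the work tape. We also arrange for encoded TMs to have at most one redex at any time, so that all strategies agree on them (Section~\ref{sec:encoding}).
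\item \emph{Substitution on graphs.} The obvious memoization table has an entry for each sub-term and each binder depth, which is too large. We process one depth at a time (Section~\ref{sec:tables}).
\item \emph{A strategy need not be computable.} We do not follow it. By confluence, the orientation of $\beta$-steps can be forgotten, and undirected graphs can be searched in logarithmic space (Section~\ref{sec:every}).
\item \emph{Shifting indices destroys sharing.} We show that the loss is polynomial as long as reduction enters only abstractions that can never be applied (Section~\ref{sec:time}).
\end{enumerate}

\paragraph{Related Work.}
The separation of input space from work space in the $\lambda$-calculus, and the definition of reasonability that we use, come from \cite{ADLV24}. The closest measure is Balabonski's \cite{Bal26}, to whom the idea of obtaining sub-linear space from the origin of terms is due. Maximal sharing, or hash-consing, goes back to Ershov \cite{Ers58}. That $m$ nodes of a mutable pointer structure are worth $m\log m$ tape cells was shown by van Emde Boas \cite{vEB89}. That a few pointers to the input are worth logarithmic space is classical \cite{Har72,Jon99}. Our encoding combines these two ideas with immutable cells. It strengthens the indifference to \emph{weak} strategies of the encoding by Dal Lago and Accattoli \cite{DLA17}. The link between symmetric computation and undirected connectivity is due to Lewis and Papadimitriou \cite{LP82}, and we rely on Reingold's theorem \cite{Rei08}. Grabmayer \cite{Gra16} showed that depth grows linearly along leftmost-outermost sequences, and proposed to derive from this a graph-based proof of \cite{ADL16}. Section~\ref{sec:time} reproves such a depth bound and yields such a proof. It uses de Bruijn levels for opened binders, as in Cr\'egut's machine \cite{Cre07}.

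\section{Terms, Sub-Terms, and Shared Space}

\paragraph{Terms.}
We use de Bruijn indices, $t,u,v,w::=i\mid\lambda t\mid t\,u$ with $i\in\mathbb N$, and write names only for readability. The size $|t|$ is the number of constructors of $t$. The height $\hgt(t)$ is the number of constructors on a longest branch. We write $\Sub(t)$ for the \emph{set} of sub-terms of $t$, including $t$; two occurrences count once if they are the same de Bruijn term. Logarithms are in base 2.

\paragraph{Substitution.}
For a function $\varphi$ from pairs of numbers to terms, define
\[
i^{\varphi,d}:=\varphi(i,d),\qquad
(\lambda t)^{\varphi,d}:=\lambda(t^{\varphi,d+1}),\qquad
(t\,u)^{\varphi,d}:=t^{\varphi,d}\,u^{\varphi,d}.
\]
Shifting and substitution are the instances ${\uparrow^k}v:=v^{\sh_k,0}$ and $u\{v\}:=u^{\sbs_v,0}$, where
\[
\sh_k(i,d):=\begin{cases}i&i<d\\ i+k&i\ge d\end{cases}
\qquad\qquad
\sbs_v(i,d):=\begin{cases}i&i<d\\ {\uparrow^d}v&i=d\\ i-1&i>d.\end{cases}
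\]
The rule $(\lambda u)v\tob u\{v\}$ applies in any context.

\paragraph{Strategies.}
A \emph{strategy} is any sub-relation of $\tob$. A sequence is \emph{complete} if it ends on a normal form of the strategy. A strategy is \emph{full} if its normal forms are exactly the $\beta$-normal forms; it need not be deterministic or computable. The four \emph{reference strategies} are leftmost-outermost (LO), head, weak head, and closed call-by-value. The last one contracts redexes whose argument is an abstraction, in contexts $E::=\Box\mid E\,(\lambda t)\mid t\,E$. Initial terms are always closed, but reduction may go under abstractions.

\begin{defi}[Shared space]
Let $\rho:t_0\tob t_1\tob\dots\tob t_k$, with $t_0$ closed, and write $|\rho|:=k$. Put
\[
\new(t):=|\Sub(t)\setminus\Sub(t_0)|,\qquad s(m):=(m+1)\lceil\log(m+|t_0|)\rceil .
\]
The \emph{width} of $\rho$ is $N(\rho):=\max_j\new(t_j)$. Its \emph{shared space} is $\spc(\rho):=s(N(\rho))$.
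\end{defi}

The sub-terms along a branch are pairwise distinct. Hence, for every $t$,
\begin{equation}\label{eq:height}
\hgt(t)\le\new(t)+|t_0|.
\end{equation}
If $t$ is closed, its indices are smaller than $\hgt(t)$.

\section{Reasonability and the Main Theorem}

TMs are deterministic. They have a read-only binary input tape with two end-markers and a work tape over $0$, $1$, and blank. Space is the number of visited work cells. When simulating the $\lambda$-calculus we use a fixed number of work tapes; they can be merged at a linear cost in space and a quadratic cost in time. The next definition follows \cite[Definition~5.1]{ADLV24}.

\begin{defi}[Reasonable cost models]\label{def:reasonable}
A measure $S_\lambda$ on the complete sequences of a strategy is \emph{reasonable for space} if the following hold.
\begin{itemize}
\item \emph{From TMs.} There are encodings of TMs and of strings, the latter computable in logarithmic space, such that if $M$ answers the bit $b$ in space $S$ on an input $\sigma$ of length $n$, then there is a complete sequence $\rho:\enc M\,\enc\sigma\to^*\enc b$ with $S_\lambda(\rho)=O(S+\log(n+2))$.
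\item \emph{To TMs.} There is a TM such that, for every complete $\rho:t\to^*u$, its run on $t$ uses space $O(S_\lambda(\rho)+\log|t|)$ and halts in a configuration $C$ representing $u$.
\item \emph{Results are usable.} Whether two final configurations represent the same term is decidable in polynomial time. The constructor of $u$ at the end of a given path $\pi$ is computable in space $O(\log|t|+\log|C|+\log|\pi|)$.
\end{itemize}
The number of steps and $S_\lambda$ are \emph{simultaneously reasonable} if the same two simulations also have polynomial overheads in time. They are \emph{locked} if $S_\lambda(\rho)$ is polynomially bounded in $|\rho|$ and $|t|$.
\end{defi}

\begin{thm}[Shared space is reasonable]\label{thm:main}\leavevmode
\begin{enumerate}
\item For every TM $M$ there is a closed term $\enc M$ with the following property, for every input $\sigma$ of length $n$. Every reduct of $\enc M\,\enc\sigma$ has at most one $\beta$-redex, and all four reference strategies contract it. If $M$ diverges on $\sigma$, so does $\enc M\,\enc\sigma$. If $M$ answers $b$ in time $T$ and space $S$, the unique maximal sequence $\rho$ ends on $\enc b$, and
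\[
|\rho|=O((T+1)(n+S+1)),\qquad \spc(\rho)=O(S+\log(n+2)).
\]
\item There is one TM that, on any closed term $t_0$ having a $\beta$-normal form $u$, computes a representation of $u$ in space
\[
O\bigl(\min\{\spc(\rho)\mid\rho:t_0\tob^*u\}\bigr).
\]
\item For each reference strategy there is a TM that simulates every complete sequence $\rho$ from $t_0$ in space $O(\spc(\rho))$ and, on the same run, in time polynomial in $|\rho|$ and $|t_0|$. Moreover, $N(\rho)=O((|\rho|+1)^3|t_0|^3)$.
\end{enumerate}
Consequently, shared space is reasonable for every full strategy. For the reference strategies, the number of $\beta$-steps and shared space are simultaneously reasonable and locked.
\end{thm}

The constants in Point~1 depend on $M$. The three points are proved in Sections~\ref{sec:encoding}, \ref{sec:every}, and~\ref{sec:time}. The conditions on results are checked in Lemma~\ref{lem:results}.

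\section{Encoding Turing Machines: Pointers as Digits}\label{sec:encoding}

We first translate TMs into a small language of immutable cells, and then translate that language into the $\lambda$-calculus.

\paragraph{Pointer Programs.}
A \emph{value} is $\nil$ or an immutable \emph{cell} $v\cdot v'$ with two fields. A \emph{pointer program} has registers $x_1,\dots,x_r$ and labels $1,\dots,p$. Each label carries either $\mathsf{halt}\ b$, for a bit $b$, or an instruction
\[
\mathsf{case}\ x_j\ \mathsf{of}\quad\nil\Rightarrow\ell_0(e_1,\dots,e_r)\quad\mid\quad y\cdot z\Rightarrow\ell_1(e'_1,\dots,e'_r).
\]
This tests $x_j$, names its fields $y$ and $z$ if it is a cell, assigns the listed expressions to the registers, and jumps to $\ell_0$ or $\ell_1$. An expression is a variable in scope, $\nil$, or $x\cdot x'$ for variables $x,x'$ in scope. Evaluating $x\cdot x'$ \emph{allocates} a cell. Assignments, tests, loops, and finite control are directly expressible.

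The bits $0$ and $1$ are the values $\nil$ and $\nil\cdot\nil$. A string $b_1\dots b_n$ is the list $b_1\cdot(\dots(b_n\cdot\nil))$. Execution starts at label $1$, with the input in $x_1$ and $\nil$ elsewhere. A cell is \emph{live} if it was allocated by the program and is reachable from a register. Cells of the input are never counted as live.

\begin{prop}[Packing the work tape]\label{prop:pack}
Every TM $M$ is simulated by a pointer program. If $M$ halts in time $T$ and space $S$ on an input of length $n$, the program executes $O((T+1)(n+S+1))$ instructions, and its maximum number $m$ of live cells satisfies
\[
(m+1)\log(m+n+2)=O(S+\log(n+2)).
\]
\end{prop}

\begin{proof}
Write $|L|$ for the length of a list $L$. A suffix $x$ of $L$ will stand for the number $|x|$.

\emph{Arithmetic without allocation.}
Advancing along $L$ and $x$ in lockstep yields the suffix $\drop(L,x)$ of $L$ of length $|L|-|x|$. To obtain the suffix of length $q$, advance $q$ cells from the start of $L$, reaching a suffix $y$, and return $\drop(L,y)$. If $L$ runs out, we learn that $q>|L|$. Using $x$ as a counter, we can advance by $q$ cells when $q$ is a constant, $|x|+1$, $2|x|$, $2|x|+1$, or $\lfloor|x|/2\rfloor$. The last case also gives the parity of $|x|$. Each of these operations takes $O(|L|+1)$ instructions and allocates nothing.

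\emph{The input head.}
The program first builds a list $B$ by putting eight cells in front of the input. Let $J$ be the suffix of $B$ of length $n+1$. The head position $j\in\{0,\dots,n+1\}$ is stored as the suffix $x$ of $J$ of length $n+1-j$. The head is on the right marker if $x=\nil$, and on the left marker if $\drop(J,x)=\nil$. Otherwise it reads the first field of $x$. Moving right takes the second field, and moving left computes the suffix of length $|x|+1$.

\emph{Stacks of bits.}
For $q\ge1$, let $\word(q)$ be the binary expansion of $q$ without its leading $1$. It has $\lfloor\log q\rfloor$ bits. A stack of \emph{height} $h$ is a pair $(x,L_h)$, where
\[
L_0=B,\qquad L_j=d_j\cdot L_{j-1}\quad(1\le j\le h),
\]
each $d_j$ is a suffix of $L_{j-1}$, and $x$ is a non-empty suffix of $L_h$. Thus each digit $d_j$ is a pointer into the part of the stack below it. The content of the stack, with its top on the right, is
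\[
\word(|d_1|)\cdots\word(|d_h|)\,\word(|x|).
\]
We maintain the invariant
\begin{equation}\label{eq:full}
2|d_j|\ge|L_{j-1}|=n+7+j .
\end{equation}
The empty stack has $h=0$ and $|x|=1$. The two operations are as follows.
\begin{itemize}
\item \emph{Push $b$.} If $2|x|+b\le|L_h|$, replace $x$ by the suffix of that length. Otherwise $2|x|\ge|L_h|$. In that case allocate $L_{h+1}:=x\cdot L_h$, and replace $x$ by the suffix of length $2+b$.
\item \emph{Pop from a non-empty stack.} If $|x|=1$, first replace $(x,L_h)$ by $(d_h,L_{h-1})$; note that $|d_h|\ge4$. Then return the parity of $|x|$, and replace $x$ by the suffix of length $\lfloor|x|/2\rfloor$.
\end{itemize}
Both operations act correctly on the content and preserve \eqref{eq:full}.

By \eqref{eq:full}, $\word(|d_j|)$ has at least $\log(n+7+j)-2\ge\frac13\log(n+7+j)$ bits. For $j>h/2$ we have $n+7+j\ge(n+7+h)/2\ge\sqrt{n+7+h}$, and there are at least $h/2$ such $j$. So a stack holding $\kappa$ bits satisfies
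\begin{equation}\label{eq:bits}
h\log(n+7+h)\le12\kappa .
\end{equation}

\emph{The work tape.}
The state of $M$ and the scanned work symbol are kept in the finite control. The visited cells on either side of the head form two stacks. We use two bits per symbol, and the fourth code is a bottom marker. When the marker is popped, it is pushed back and a blank is read. Thus $\kappa\le2S+2$ for both stacks. Temporary registers point into the current lists and are reset after each operation.

Let $h$ be the greatest height reached. Only the cells of $B$ and of the lists $L_j$ are ever allocated, so $m\le2h+8$, and \eqref{eq:bits} gives the bound on $m$. A step of $M$ takes a bounded number of operations, each of $O(n+h+1)=O(n+S+1)$ instructions.
\end{proof}

\paragraph{Terms with a Single Redex.}
\emph{Guarded terms} are defined by
\[
V::=x\mid\lambda x.V\mid\lambda x.\,x\,V_1\dots V_j\qquad(j\ge1).
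\]
In the last production, the applied variable is the one bound by the displayed abstraction.

\begin{lem}[Total indifference]\label{lem:guarded}
Let $t=V_0V_1\dots V_j$, where all the $V_i$ are closed and guarded. If $j=0$, then $t$ is normal. Otherwise $V_0V_1$ is the only redex of $t$, every reference strategy contracts it, and the reduct of $t$ has the same form.
\end{lem}

\begin{proof}
Guarded terms are normal, and closed ones are abstractions. This gives the claims about redexes and strategies. A free variable of a guarded term is never applied, so guarded terms are closed under substitution of guarded terms. If $V_0=\lambda x.V$ with $V$ guarded, the contractum is therefore guarded. If $V_0=\lambda x.\,x\,V'_1\dots V'_k$, the contractum is $V_1$ applied to $k$ closed guarded terms.
\end{proof}

\paragraph{The Translation.}
Values and expressions are given the Scott encoding, with variables encoded as themselves:
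\[
\enc\nil:=\lambda a.\lambda c.\,a,\qquad\enc{v\cdot v'}:=\lambda a.\lambda c.\,c\,\enc v\,\enc{v'}.
\]
This defines $\enc b$ and $\enc\sigma$. In prefix notation, $\enc\sigma$ is produced from $\sigma$ by a finite transducer. Let $\Id:=\lambda x.x$ and $\langle V_1,\dots,V_j\rangle:=\lambda k.\,k\,V_1\dots V_j$, so that $\langle V_1,\dots,V_j\rangle\,\Id\tob^2V_1\dots V_j$. With variables $f_1,\dots,f_p$ for the labels, put
\[
G(\ell,\vec e\,):=\langle f_\ell,f_1,\dots,f_p,\enc{e_1},\dots,\enc{e_r},\Id\rangle .
\]
The instruction at label $\ell$ is translated into the closed term
\[
F_\ell:=\begin{cases}
\lambda\vec f.\lambda\vec x.\lambda k.\,\enc b&\text{for }\mathsf{halt}\ b,\\
\lambda\vec f.\lambda\vec x.\,\langle x_j,\ G(\ell_0,\vec e\,),\ \lambda y.\lambda z.G(\ell_1,\vec e\,'),\ \Id\rangle&\text{for }\mathsf{case}.
\end{cases}
\]
For the program given by Proposition~\ref{prop:pack}, define
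\[
\enc M:=\lambda x.\,x\,G_*\,(\lambda y.\lambda z.G_*)\,\Id,\qquad
G_*:=\langle F_1,F_1,\dots,F_p,x,\enc\nil,\dots,\enc\nil,\Id\rangle,
\]
with $r-1$ copies of $\enc\nil$. All these terms are guarded.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The claim on redexes is Lemma~\ref{lem:guarded}. Represent the program state with label $\ell$ and register contents $\vec v$ by
\[
\Gamma(\ell,\vec v):=F_\ell\,F_1\dots F_p\,\enc{v_1}\dots\enc{v_r}\,\Id .
\]
The term $t_0:=\enc M\,\enc\sigma$ reaches $\Gamma(1,\sigma,\nil,\dots,\nil)$ in at most seven steps. A halting state reaches $\enc b$ in $p+r+1$ steps. For a $\mathsf{case}$ instruction,
\[
\Gamma(\ell,\vec v)\tob^{p+r+2}\enc{v_j}\,G_0\,(\lambda y.\lambda z.G_1)\,\Id,
\]
where $G_0$ and $G_1$ are the two branches with $\vec f$ and $\vec x$ instantiated. If $v_j=\nil$, two steps give $G_0\,\Id$. If $v_j=v\cdot v'$, four steps give $G_1\,\Id$ with $\enc v,\enc{v'}$ in place of $y,z$. In both cases two more steps give the representation of the next state. This proves the claims on the result, on divergence, and on $|\rho|$.

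Now consider any term met while simulating one instruction, or during the initialization. It is obtained from one of finitely many templates, which depend only on the program, by replacing free variables with closed terms $\enc v$. Here $v$ is the content of a register or a field of such a content. The sub-terms rooted in the template are boundedly many. A sub-term of $\enc v$ is a sub-term of $\enc\nil$, the index $0$, or one of the four terms
\[
\lambda\lambda(0\,\enc{v'}\,\enc{v''}),\qquad\lambda(0\,\enc{v'}\,\enc{v''}),\qquad0\,\enc{v'}\,\enc{v''},\qquad0\,\enc{v'}
\]
for a cell $v'\cdot v''$ reachable from $v$. For cells of the input, these four terms belong to $\Sub(t_0)$. Hence $N(\rho)\le4m+O(1)$, where $m$ bounds the live cells. Since $|t_0|=\Theta(n+1)$, Proposition~\ref{prop:pack} gives $\spc(\rho)=O(S+\log(n+2))$.
\end{proof}

\section{Reducing under Maximal Sharing}\label{sec:tables}

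This section implements one arbitrary $\beta$-step in polynomial time, within the shared space of its two ends.

\paragraph{Addresses.}
The term $t_0$ is on the input tape, in prefix notation with binary indices. An \emph{address} is the rank of a constructor in this string. By counting arities, one finds in logarithmic space where the sub-term at an address ends. One can therefore find its children, decide which child lies above a given address, and compare two sub-terms. An address is \emph{principal} if no earlier address carries the same sub-term. The principal address of a given sub-term of $t_0$ is also found in logarithmic space.

\begin{defi}[Tables]
A \emph{table} is a list of \emph{entries} of the form $i$, $\lambda r$, or $r\,r'$. Here a \emph{reference} $r$ is a principal address or the number of an earlier entry. Each reference denotes a term $\den r$. The children of an address are taken as principal addresses. No entry may have the same constructor and children as another entry or as an address.

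A \emph{representation} of $t$ is a table with a root reference denoting $t$, from which every entry is reachable. It is \emph{$m$-bounded} if it has at most $m$ entries and all its indices are smaller than $m+|t_0|$.
\end{defi}

By induction on terms, distinct references denote distinct terms. So a representation of $t$ has exactly $\new(t)$ entries. By \eqref{eq:height}, it is $\new(t)$-bounded when $t$ is closed. The empty table, rooted at the first address, represents $t_0$.

A term is \emph{known} if some reference denotes it. Sub-terms of known terms are known. We write $\find(t)$ for the reference denoting $t$, and put $\find(t):=\bot$ if there is none.

\paragraph{Cheap Procedures.}
Suppose that the table never has more than $m$ entries. All indices and numerical arguments below are $O(m+|t_0|)$, so that they fit, like references, in a \emph{word} of $O(\log(m+|t_0|))$ bits. A procedure is \emph{cheap} if it stores $O(m+1)$ words and runs in time polynomial in $m+|t_0|$. It then uses space $O(s(m))$. Cheap procedures may be nested to any fixed depth.

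Given a constructor and the values of $\find$ on its children, a scan of the addresses and entries computes $\find$ of the resulting term. The answer is $\bot$ if the value for some child is $\bot$. To \emph{add} a term with known children is to perform this scan, and to append an entry if it fails. Both operations are cheap.

A branch starting at a reference visits entries in decreasing order, and may then follow a branch of $t_0$. A \emph{position} in a represented term is therefore coded by at most $m$ turns and one address. The reference at any given depth along that branch is cheap to compute, by walking from the root.

\begin{lem}[Look-up]\label{lem:lookup}
If $(i,d)\mapsto\find(\varphi(i,d))$ is cheap, then so is $(r,d)\mapsto\find(\den r^{\varphi,d})$.
\end{lem}

\begin{proof}
Suppose first that $r$ is an address. We try each reference $r'$ in turn, and test whether $\den{r'}=\den r^{\varphi,d}$. For each leaf address $a$ below $r$, walk from $r$ to $a$ in $t_0$, taking the same turns from $r'$. Require the two walks to meet the same constructor at every inner node. If $a$ carries the index $i$ and $j$ abstractions were crossed, require the second walk to end on $\find(\varphi(i,d+j))$. All the requirements hold exactly when $\den{r'}=\den r^{\varphi,d}$. Each turn is recomputed from $a$, so the test stores only $O(1)$ words of its own.

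Suppose now that $r$ is an entry, and let the entries denote $u_1,\dots,u_m$. For $h=m-1,\dots,0$ we compute the array
\[
A_h[j]:=\find(u_j^{\varphi,d+h})\qquad(1\le j\le m-h),
\]
in increasing order of $j$. If entry $j$ is an index, use the hypothesis. Otherwise it suffices to know $\find$ on the children.
\begin{itemize}
\item A child that is an address is handled by the first case, at depth $d+h$ under an application and $d+h+1$ under an abstraction.
\item A child $j'<j$ of an application has its value in $A_h[j']$.
\item A child $j'<j$ of an abstraction has its value in $A_{h+1}[j']$, which is defined because $j'\le m-h-1$.
\end{itemize}
Only two arrays are kept at any time. The answer is $A_0[r]$.
\end{proof}

\begin{prop}[Contraction]\label{prop:contract}
Let an $m$-bounded representation of $t$ and the position of a step $t\tob t'$ be given. A cheap procedure computes a representation of $t'$, and its table never has more than $m+\new(t')$ entries.
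\end{prop}

\begin{proof}
Let the redex be $(\lambda u)v$. Lemma~\ref{lem:lookup} applies to $\sh_k$, whose values are indices. Hence $\find({\uparrow^d}v)$ is cheap, and so the lemma applies to $\sbs_v$ as well. By \eqref{eq:height}, all depths and indices involved are $O(m+|t_0|)$.

\emph{Building the contractum.}
Every sub-term of $u\{v\}$ has a description $\den r^{\sbs_v,d}$ or $\den r^{\sh_k,d}$, which takes $O(1)$ words. When a description of the first kind has $\den r$ equal to the index $d$, we replace it with $v^{\sh_d,0}$. With this convention, the top constructor of a described term and descriptions of its children can be read off $r$. By the previous paragraph, $\find$ is cheap on described terms.

While $u\{v\}$ is unknown, do the following. Start from $u^{\sbs_v,0}$ and move to an unknown child for as long as there is one. This takes at most $\hgt(u)+\hgt(v)$ moves. The term reached is unknown and its children are known; add it. Each round appends a sub-term of $t'$ that was unknown, so there are at most $\new(t')$ rounds.

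\emph{Rebuilding the context.}
Go up the branch from the redex to the root. At each node, add the term with the same constructor, in which the child on the branch is replaced by the reference just obtained. These terms are again sub-terms of $t'$, and the last one is $t'$.

\emph{Collecting garbage.}
Mark the entries reachable from the new root, in one pass in decreasing order. Delete the others and renumber.
\end{proof}

\begin{lem}[Finding redexes]\label{lem:locate}
It is cheap to decide whether a represented term is $\beta$-normal. For each reference strategy, it is cheap to compute the position of the next redex or to report that there is none.
\end{lem}

\begin{proof}
The sub-term at an address is normal if and only if its prefix notation contains no application symbol immediately followed by $\lambda$. One pass in increasing order then computes a normality bit for each entry. For LO, descend from the root, stopping at a redex and otherwise moving to the leftmost non-normal child. For the other three strategies, the descent depends only on the constructors of the current node and of its children. By \eqref{eq:height}, every descent has at most $m+|t_0|$ moves.
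\end{proof}

\begin{lem}[Results are usable]\label{lem:results}
Representations satisfy the last condition of Definition~\ref{def:reasonable}.
\end{lem}

\begin{proof}
Two representations, each with its own initial term, are two acyclic graphs. Equality of the denoted terms is decided by dynamic programming on pairs of nodes. To find the constructor at the end of a path, follow the path from the root, keeping the current reference and a counter into the path.
\end{proof}

\section{Shared Space is Reasonable for Every Strategy}\label{sec:every}

Guessing the redexes would give a non-deterministic simulation, and Savitch's theorem would then square the space. Confluence allows us to use the following result instead.

\begin{thm}[Reingold \cite{Rei08}]
Given the adjacency matrix of an undirected graph with $K$ vertices, a deterministic TM decides in space $O(\log K)$ whether two given vertices are connected.
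\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For each $m$, define an undirected graph $\mathcal G_m$. Its vertices are the $m$-bounded representations, coded as strings of a fixed length $O(s(m))$. Strings that code nothing are isolated vertices; they are cheap to recognize. Two representations are adjacent if the procedure of Proposition~\ref{prop:contract}, at some position, maps one of them to the other.

Adjacency is decidable in space $O(s(m))$. For each of the two directions, enumerate the codes of positions. For each code that designates a redex, run the procedure and compare its output with the other vertex. Abort a run if its table exceeds $2m$ entries. This loses no edge, because a run with an $m$-bounded output never exceeds that size.

The graph has $2^{O(s(m))}$ vertices. We run Reingold's algorithm without storing the matrix, recomputing each bit when it is read. Connectivity in $\mathcal G_m$ is thus decidable in space $O(s(m))$.

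The machine tries $m=0,1,2,\dots$, reusing its space. For each $m$, it enumerates the representations in $\mathcal G_m$ that denote normal terms, using Lemma~\ref{lem:locate}. It halts on the first one that is connected to the representation of $t_0$ by the empty table.

\emph{Correctness.} Adjacent vertices denote $\beta$-convertible terms. So the output denotes a normal term convertible with $t_0$. By the Church--Rosser theorem, this term is $u$.

\emph{Space.} Let $\rho:t_0\tob^*u$ be any sequence. Its terms are closed, so all their representations are $N(\rho)$-bounded. Applying Proposition~\ref{prop:contract} along $\rho$ gives a path in $\mathcal G_{N(\rho)}$ from the initial vertex to a representation of $u$. Hence the machine halts with $m\le N(\rho)$, having used space $O(s(N(\rho)))=O(\spc(\rho))$.
\end{proof}

A full strategy must contract the only redex of an encoded TM, and its complete sequences end on $\beta$-normal forms. So Points~1 and~2, with Lemma~\ref{lem:results}, prove that shared space is reasonable for every full strategy.

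\paragraph{Space Classes.}
Say that a language $A$ is \emph{decided in width $O(f)$} if there is a closed term $P$ with the following property. For every $\sigma$ of length $n$, some sequence of width $O(f(n))$ leads from $P\,\enc\sigma$ to $\enc1$ if $\sigma\in A$, and to $\enc0$ otherwise.

\begin{cor}[Exact characterization]\label{cor:classes}
Let $f\ge1$ be any function. The languages decided in width $O(f)$ are exactly those decided by TMs in space $O(f(n)\log(f(n)+n+2))$. In particular, $\mathsf L$ is the class of languages decided in bounded width.
\end{cor}

\begin{proof}
In one direction, compose the logarithmic-space map $\sigma\mapsto P\,\enc\sigma$ with the machine of Point~2. In the other, Point~1 gives a width $N$ with $N\log(N+n+2)=O(f(n)\log(f(n)+n+2))$. Either $N\le f(n)$, or the logarithm on the left is at least the one on the right. In both cases $N=O(f(n))$.
\end{proof}

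\section{Time and Space Together}\label{sec:time}

By Section~\ref{sec:tables}, a step can be simulated in time polynomial in the width and in $|t_0|$. It remains to bound the width by the number of steps. We do so for a class of sequences that includes those of the reference strategies.

\begin{defi}[Exposed steps]
The \emph{rigid} positions of a term are defined inductively. The root is rigid. If $\lambda u$ is at a rigid position, so is $u$. If $i\,u_1\dots u_j$ is at a rigid position, so are $u_1,\dots,u_j$. A step is \emph{exposed} if every abstraction that contains its redex is at a rigid position.
\end{defi}

A \emph{weak} step, whose redex is under no abstraction, is exposed. This covers weak head and closed call-by-value steps. LO steps, and hence head steps, are exposed too. Indeed, the search for the LO redex passes from $\lambda u$ to $u$, and from $i\,u_1\dots u_j$ to one of the arguments, until it meets a term $(\lambda u)v\,w_1\dots w_j$. It then selects $(\lambda u)v$ without crossing any further abstraction.

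\begin{thm}[Exposed sequences do not explode]\label{thm:locked}
If $\rho$ is a sequence of exposed steps from a closed term $t_0$, then $N(\rho)=O((|\rho|+1)^3|t_0|^3)$.
\end{thm}

The proof replaces the variables bound at rigid positions by constants, so that no shifting takes place.

\paragraph{Atoms.}
Extend terms with \emph{atoms} $\at_0,\at_1,\dots$, which are leaves unaffected by shifting and substitution. An extended term is \emph{sealed} if it has no free index. Put $\omega(w):=0$ if $w$ is sealed. Otherwise let $\omega(w)$ be $1$ plus the sum of $\omega$ over the children of $w$. Thus $\omega(w)$ counts the positions of $w$ reachable from its root through unsealed terms only. A term is \emph{thin} if all its sub-terms $w$ satisfy $\omega(w)\le|t_0|$. Atoms and $t_0$ are sealed and thin.

\begin{lem}[Thin substitution]\label{lem:thin}\leavevmode
\begin{enumerate}
\item Let $\lambda u$ and $v$ be sealed and thin. Then $u\{v\}$ is sealed and thin, it has at most $|t_0|$ sub-terms outside $\Sub(u)\cup\Sub(v)$, and $\hgt(u\{v\})\le\max(\hgt(u),|t_0|+\hgt(v))$.
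\item Let $w$ be sealed and thin, and let $w\tob w'$ be weak. Then $w'$ is sealed and thin, it has at most $|t_0|+\hgt(w)$ sub-terms outside $\Sub(w)$, and $\hgt(w')\le\hgt(w)+|t_0|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\lambda u$ and $v$ are sealed, no index is shifted or decremented. So $u\{v\}$ is $u$ with $v$ plugged at the occurrences of the bound variable, and it is sealed. Let $X$ be the set of positions on the branches from the root of $u$ to these occurrences. The sub-terms of $u$ at these positions are unsealed, so $|X|\le\omega(u)\le|t_0|$. A sub-term of $u\{v\}$ is at a position of $X$, or is a sub-term of $v$, or is an unchanged sub-term of $u$. This gives the two bounds.

For thinness, let $w$ and $w'$ be the sub-terms of $u$ and $u\{v\}$ at the same position. Then $\omega(w')\le\omega(w)$, by induction on $w$. If $w$ is sealed or is a leaf other than the substituted variable, then $w'=w$. If $w'$ is sealed, as it is when $w$ is that variable, then $\omega(w')=0$. Otherwise both are unsealed, and the induction hypothesis applies to the children.

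(2) The children of a sealed application are sealed. So both sides of the redex are sealed, and (1) applies. The only other sub-terms that change are the at most $\hgt(w)$ applications above the redex, and they remain sealed.
\end{proof}

\paragraph{Reading Atoms Back.}
The atom $\at_\ell$ stands for the variable of an enclosing binder that has $\ell$ binders above it. Suppose that all the atoms $\at_\ell$ of $w$ have $\ell<d$. Let $\rb wd$ be obtained from $w$ by replacing each occurrence of $\at_\ell$ that lies under $j$ abstractions of $w$ with the index $d+j-1-\ell$. This preserves the shape of the term, and
\begin{equation}\label{eq:rb1}
\rb{\lambda u}d=\lambda\rb u{d+1},\qquad\rb{u\,v}d=\rb ud\,\rb vd .
\end{equation}
If $\lambda u$ and $v$ are sealed, with all atoms below $d$, then also
\begin{equation}\label{eq:rb2}
\rb{\lambda u}d=\lambda\rb{u\{\at_d\}}{d+1},\qquad\rb u{d+1}\{\rb vd\}=\rb{u\{v\}}d .
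\end{equation}
To check \eqref{eq:rb2}, consider a leaf of $u$ under $j$ abstractions of $u$. An index smaller than $j$ is unchanged throughout. For the first equation, $\at_d$ is read back as $(d+1)+j-1-d=j$, the index that it replaced. For the second, the index $j$ becomes ${\uparrow^j}\rb vd=\rb v{d+j}$ on both sides. An atom $\at_\ell$ is read on the left as $d+j-\ell>j$, and is then decremented to $d+j-1-\ell$, its value on the right.

\begin{proof}[Proof of Theorem~\ref{thm:locked}]
A \emph{prefix} is a context with any number of holes, generated by
\[
K::=\Box\mid\lambda K\mid i\,K_1\dots K_j\qquad(j\ge0).
\]
Its holes are at rigid positions, and none of its nodes is the root of a redex. A \emph{decomposition} of $t$ is an equation
\[
t=K\bigl\langle\rb{w_1}{d_1},\dots,\rb{w_q}{d_q}\bigr\rangle,
\]
where $d_p$ is the number of abstractions above the $p$-th hole, and the \emph{content} $w_p$ is sealed and thin, with all atoms below $d_p$. The \emph{pool} of the decomposition is $P:=\bigcup_p\Sub(w_p)$. We maintain a decomposition of the current term, starting with $K=\Box$ and content $t_0$.

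A sealed term has one of the forms $\lambda u$, $\at_\ell\,v_1\dots v_j$, or $(\lambda u)v\,v_1\dots v_j$. A hole under $d$ abstractions whose content has one of the first two forms can be \emph{refined}:
\begin{itemize}
\item for $\lambda u$, replace the hole with $\lambda\Box$, with content $u\{\at_d\}$;
\item for $\at_\ell\,v_1\dots v_j$, replace it with $(d-1-\ell)\,\Box\dots\Box$, with contents $v_1,\dots,v_j$.
\end{itemize}
By \eqref{eq:rb1}, \eqref{eq:rb2}, and Lemma~\ref{lem:thin}(1), the result is a decomposition of the same term.

Consider the next step $t\tob t'$. Its redex lies in some hole, with content $w$. Suppose that it lies under an abstraction of $w$. This abstraction is at a rigid position, because the step is exposed. Then $w$ is not of the third form: in such a term only the root is rigid, and the root is an application. So the hole can be refined, after which the redex lies in a strictly deeper hole. After at most $\hgt(t)$ refinements, the redex is a weak redex of a content. Contract it there. By \eqref{eq:rb1}, \eqref{eq:rb2}, and Lemma~\ref{lem:thin}(2), we obtain a decomposition of $t'$, and $\hgt(t')\le\hgt(t)+|t_0|$.

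Put $k:=|\rho|$ and $H:=(k+1)|t_0|$. All the terms of $\rho$ have height at most $H$, so there are at most $kH$ refinements in total. A refinement adds at most $2H$ nodes to $K$ and at most $|t_0|+1$ terms to $P$. A contraction adds at most $|t_0|+H$ terms to $P$. Therefore $|K|=O(H^3)$ and $|P|=O(H^2)$ throughout.

Finally, by \eqref{eq:rb1}, each sub-term of the current term is rooted at a node of $K$, or equals $\rb wd$ for some $w\in P$ and $d\le H$. So there are at most $|K|+(H+1)|P|=O(H^3)$ distinct sub-terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Start from the empty table. Alternate Lemma~\ref{lem:locate} and Proposition~\ref{prop:contract} until the strategy has no redex. The table never exceeds $2N(\rho)$ entries, so the space is $O(s(2N(\rho)))=O(\spc(\rho))$. The time is polynomial in $|\rho|$, $N(\rho)$, and $|t_0|$, and Theorem~\ref{thm:locked} bounds $N(\rho)$.
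\end{proof}

Together with Point~1 and Lemma~\ref{lem:results}, this completes the proof of Theorem~\ref{thm:main}. The last proof applies unchanged to any deterministic strategy whose steps are exposed and whose redexes are cheap to locate.

\paragraph{Exposure Cannot Be Dropped.}
Theorem~\ref{thm:locked} fails for arbitrary sequences, by the familiar depth explosion (see \cite{Gra16}). Let $D:=\lambda g.\lambda x.\,g(g\,x)$ and $u_j:=\lambda x.\,f^{2^j}x$. Then $D\,f\tob u_1$, and
\[
D\,u_j\tob\lambda x.\,u_j(u_j\,x)\tob^2u_{j+1}.
\]
So the term $\lambda f.\,D(D(\dots(D\,f)))$ with $k$ copies of $D$ has size $O(k)$, and reduces in $3k-2$ steps to a term of height greater than $2^k$. By \eqref{eq:height}, the width of this sequence is exponential.

\section{Call-by-Need and Linked Machines}

The encoding of Section~\ref{sec:encoding} does not rely on the discovery of equal sub-terms. The sharing that an ordinary heap provides is enough.

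\paragraph{A Lazy Machine.}
We use a variant of Sestoft's machine with trimmed environments \cite{Ses97}, written with names. A state consists of a sub-term $t$ of the code $t_0$, an environment $e$, a stack $\pi$, and a heap. An environment maps the free variables of its term to heap locations, and $e|_t$ is its restriction to the free variables of $t$. The heap maps locations to closures $(u,e')$. The stack holds locations $a$ and update markers $\#a$. The initial state has the term $t_0$ and is otherwise empty. The transitions are:
\[
\begin{array}{lcll}
(t\,x,\ e,\ \pi)&\to&(t,\ e|_t,\ e(x){:}\pi)\\
(t\,u,\ e,\ \pi)&\to&(t,\ e|_t,\ a{:}\pi)&\text{$u$ not a variable; allocate }a\mapsto(u,e|_u)\\
(\lambda x.t,\ e,\ a{:}\pi)&\to&(t,\ (e,x{\mapsto}a)|_t,\ \pi)\\
(x,\ e,\ \pi)&\to&(u,\ e',\ \pi)&e(x)\mapsto(u,e'),\ u\text{ an abstraction}\\
(x,\ e,\ \pi)&\to&(u,\ e',\ \#e(x){:}\pi)&e(x)\mapsto(u,e'),\ u\text{ an application}\\
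(\lambda x.t,\ e,\ \#a{:}\pi)&\to&(\lambda x.t,\ e,\ \pi)&\text{overwrite }a\mapsto(\lambda x.t,e).
\end{array}
\]
Unreachable closures are deleted after each transition. The \emph{items} of a state are its closures, environment entries, and stack elements. Each item consists of $O(1)$ pointers to the code or to the heap. Accordingly, the \emph{heap space} of a run is $s(m)$, where $m$ is the largest number of items in one of its states.

\begin{thm}[Call-by-need meets the space bounds]\label{thm:need}\leavevmode
\begin{enumerate}
\item If $M$ answers $b$ in time $T$ and space $S$ on an input $\sigma$ of length $n$, the lazy machine evaluates $\enc M\,\enc\sigma$ to $\enc b$ in $O((T+1)(n+S+1))$ transitions and heap space $O(S+\log(n+2))$.
\item A TM simulates every run of the lazy machine in space linear in its heap space, and in time polynomial in $|t_0|$ and the number of transitions.
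\end{enumerate}
\end{thm}

\begin{proof}
(1) In $\enc M\,\enc\sigma$, every argument is a variable or an abstraction. So the heap contains only abstractions, and the last two transitions never fire. Say that a location \emph{represents} a value of the pointer program in either of two cases:
\begin{itemize}
\item the value $v$ is $\nil$ or a cell of the input, and the location holds the code $\enc v$ with the empty environment;
\item the value is an allocated cell, and the location holds the code $\lambda a.\lambda c.\,c\,x\,x'$ with an environment sending $x$ and $x'$ to locations that represent its fields.
\end{itemize}
The following invariant holds whenever the program is about to execute the instruction at a label $\ell$. The current term is $F_\ell$, with the empty environment. The stack holds closures of $F_1,\dots,F_p$, then representations of the registers, then a closure of $\Id$. Each live cell has exactly one representing location.

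The initialization establishes the invariant. To see that it is preserved, follow the reduction of $\Gamma(\ell,\vec v)$ in Section~\ref{sec:encoding}, which takes a bounded number of transitions. Variable arguments are passed without allocation. So inspecting an allocated cell binds $y$ and $z$ to the locations already stored in it. Inspecting an input cell allocates two closures with empty environments, which represent its fields. An expression $x\cdot x'$ allocates exactly one closure, which represents the new cell, and $\nil$ allocates a closure with the empty environment. The closures of the two branches are not reachable from the new stack.

With $m$ live cells, the heap then contains $m$ closures for these cells, each with at most two environment entries. All other closures have empty environments and are pointed to by one of these $m$ or by the stack, so they number at most $2m+p+r+1$. The sub-terms of the code have boundedly many free variables, so each intermediate transition adds $O(1)$ items. Every state therefore has $O(m+1)$ items, and Proposition~\ref{prop:pack} concludes.

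(2) Store the state literally, with locations numbered consecutively and with terms and binders given by addresses in $t_0$. Restricting an environment requires only a scan of the code. A transition copies boundedly many environments, so it turns $m$ items into $O(m+1)$. Garbage is collected by repeated marking sweeps, with one bit per closure, followed by renumbering. All this takes space $O(s(m))$ and time polynomial in $m+|t_0|$. Lastly, a transition adds $O(|t_0|)$ items, so $m$ is polynomial in $|t_0|$ and the number of transitions.
\end{proof}

The same proof applies to the call-by-name machine that pushes no update markers, which is essentially the Closure KAM of \cite[Section~11]{ADLV24}. The logarithmic overhead attributed there to data pointers is thus a property of the encoding of TMs used in that paper, and disappears with ours.

\section{Conclusions}

Counting distinct new sub-terms gives a space cost model for the full $\lambda$-calculus that mentions no machine and is reasonable whatever the strategy. Figure~\ref{fig:summary} collects the results. All of them hold from logarithmic space upwards.

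\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Evaluation}&\textbf{Space}&\textbf{Time of the same simulation}\\
\hline
Any full strategy&shared space, Thm.~\ref{thm:main}(2)&no polynomial bound claimed\\
LO, head, weak head, call-by-value&shared space, Thm.~\ref{thm:main}(3)&polynomial in $\beta$-steps\\
Lazy machine&heap space, Thm.~\ref{thm:need}&polynomial in transitions\\
\hline
\end{tabular}
\caption{The reasonable space measures obtained in this paper.}
\label{fig:summary}
\end{figure}

For space, no hypothesis on the strategy remains. For time, we assume that steps are exposed and cheap to locate, and without exposure shared space can be exponential in the number of steps. We do not settle whether the number of $\beta$-steps is a reasonable time measure for every strategy.

\end{document}
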